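\documentclass[a4paper,leqno,11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\kk}{\Bbbk}
\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\J}{\mathcal J_\infty}
\newcommand{\V}{\mathcal V}
\newcommand{\GG}{\mathbf G}
\newcommand{\PP}{\mathbf P}
\newcommand{\del}{\partial}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ta}{\blacktriangleright}
\newcommand{\he}{\triangleright}
\newcommand{\dgal}[1]{\{\!\{#1\}\!\}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
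\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ev}{ev}

\title{Chiral quantization of character varieties via Yangians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For any connected reductive group and any oriented surface with non-empty
boundary, we construct a sheaf of $\hbar$-adic vertex algebras that quantizes
the jets of the Goldman bracket on the good locus of the character variety.
The same construction applies to moduli spaces of local systems with flags,
and to moduli spaces of representations of double quivers with Van den Bergh's
multiplicative Poisson structure. It rests on a vertex analogue of
quasi-Poisson geometry in which the symmetry is a Yangian and fusion is given by
its $R$-matrix. For a simple group, the quantization depends only on the surface
and a complexified framing.
\end{abstract}

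\maketitle
\tableofcontents

\section{Introduction}

The purpose of this article is to quantize, by vertex algebras, the main
Poisson varieties that come from \emph{quasi-Poisson geometry}, starting with
character varieties. We work over $\C$.

\subsection{}
If $X$ is an affine Poisson variety, the jet algebra $\J\C[X]$ is a Poisson
vertex algebra with $\{f_\lambda g\}=\{f,g\}$ for $f,g\in\C[X]$ \cite{Ar}.
A \emph{chiral quantization} of a Poisson variety is a flat deformation of this
structure to a sheaf of $\hbar$-adic vertex algebras
(Definition~\ref{def:chiral}). In contrast with star products, no general
existence theorem is available. Butson and Nair \cite{BN} developed the
obstruction theory, and it was recently shown that chiral formality fails and
that some Poisson vertex algebras cannot be quantized \cite{FCF}.

The main known families come from free fields and affine vertex algebras by
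gluing and Hamiltonian reduction, in some cases after adding fermions. They
concern cotangent bundles \cite{GMS}, Slodowy varieties \cite{AKuM} and Nakajima
quiver varieties \cite{CSYZ}, all of which belong to the geometry of Lie algebra
valued moment maps. On the Poisson--Lie side, Fang and Ikeda \cite{FI} quantized
the cobrackets of Cartan type on the currents of $\mathfrak{sl}_2$.

\subsection{}
Character varieties and multiplicative quiver varieties are obtained instead by
fusion and reduction of quasi-Poisson varieties \cite{AKM,VdB}. Bozec, Fairon
and Moreau ask in \cite[Problem~4]{BFM} for a vertex analogue of this formalism,
with a view to producing Poisson vertex algebras. We give an analogue that
produces vertex algebras. To our knowledge, no chiral quantization of the
Goldman bracket \cite{Go} was known for a non-abelian group.

\begin{theorem}[Theorem~\ref{thm:main} and Section~\ref{sec:ex}]\label{thm:A}
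Let $G$ be a connected reductive group with a non-degenerate invariant symmetric
form on its Lie algebra, and let $\Sigma$ be a compact connected oriented surface
with non-empty boundary. The following Poisson varieties admit a chiral
quantization.
\begin{enumerate}
\item The good locus $X_G(\Sigma)$ of $\Hom(\pi_1\Sigma,G)/\!\!/G$, with the
Goldman bracket.
\item Any free quotient (see \S\ref{ss:graphs}) parametrising $G$-local systems
on $\Sigma$ with partial flags at marked points of $\del\Sigma$.
\item The moduli space of stable representations of a connected double quiver,
with the bracket induced by Van den Bergh's double quasi-Poisson bracket.
\end{enumerate}
\end{theorem}

A representation is \emph{good} if its image lies in no proper parabolic
subgroup and its centraliser is the centre of $G$. For $\GL_n$ and $\SL_n$, this
means irreducible.

\subsection{}
The $R$-matrix $R(z)=1+\hbar\Omega/z+\cdots$ of the Yangian $Y$ is
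\emph{unitary}. It therefore behaves as a symmetry with a pole, rather than as a
braiding, and it can be inserted in the skewsymmetry axiom of vertex algebras.
We call the resulting objects \emph{$Y$-vertex algebras}
(Definition~\ref{def:YVA}). They have the three features of quasi-Poisson
algebras needed to build moduli spaces.
\begin{itemize}
\item Two commuting actions can be fused into one (Lemma~\ref{lem:fusion}).
\item Invariants form an ordinary vertex algebra (Lemma~\ref{lem:inv}).
\item The jet algebras of $G$ and of $\Mat_{n\times m}$ deform to such objects,
with two commuting actions (Section~\ref{sec:edges}).
\end{itemize}
The vertex operators are then given by one product of $R$-matrices read off a
graph, see \eqref{eq:product}.

The construction has parameters, because the square of the antipode of $Y$ is a
shift of the spectral parameter. They turn out to be framings.

\begin{theorem}[Theorem~\ref{thm:framing}]
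Let $G$ be simple. Up to isomorphism, the chiral quantization of $X_G(\Sigma)$
depends only on a complexified framing $\xi$ of $\Sigma$, and not on the graph.
Every mapping class that preserves $\xi$ lifts to an automorphism of the
quantization.
\end{theorem}

\subsection{Example}
Let $\Sigma$ be the one-holed torus, let $G=\GL_n$, and let $A,B$ be the
holonomies of two curves that meet once. The functions $\tr A$ and $\tr B$ have
natural lifts. With $A(z)=e^{z\del}A$, the field of the first acts on the second
by
\begin{equation}\label{eq:torus}
\mu_z(\tr A\otimes\tr B)=\Big(1-\frac{\hbar^2}{z^2}\Big)^{-1/2}
\Big(\tr A(z)\,\tr B+\frac{\hbar}{z}\,\tr\big(A(z)B\big)\Big).
\end{equation}
This identity is exact in $\hbar$. Its first order residue is Goldman's formula
$\{\tr A,\tr B\}=\tr AB$. For $G=\SL_2$, we quantize the whole character variety
$\C^3$ (\S\ref{ss:torus}).

\subsection{}
Our strategy is modelled on the quantization of the Fock--Rosly bracket \cite{FR}
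by associative algebras, which uses quantum groups \cite{AGS,BR,BBJ} or
associators \cite{LS2}. The quantum vertex algebra of Etingof and Kazhdan
\cite{EK}, built on the dual Yangian, is the prototype for the algebra that we
attach to a single loop; see also \cite{AN}. Twisting vertex products by
$R$-matrices is a known technique \cite{Bo,LiS}. The idea that crossings of
curves carry Yangian $R$-matrices, and that a framing is then needed, comes from
four-dimensional Chern--Simons theory \cite{Co,CWY}. Our proofs do not use that
theory.

We do not treat closed surfaces, nor the restriction of our quantizations to
symplectic leaves such as the multiplicative quiver varieties themselves.

\subsection{Organization of the article}
Section~\ref{sec:prelim} collects what we need on Yangians and graphs.
Section~\ref{sec:YVA} introduces $Y$-vertex algebras, and
Section~\ref{sec:edges} constructs those attached to an edge. The main result is
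proved in Section~\ref{sec:main} and applied in Section~\ref{sec:ex}. Framings
are the subject of Section~\ref{sec:framing}. Section~\ref{sec:open} contains the
classical Jacobi identity asked for in \cite{BFM}, and some open problems.

\section{Preliminary notions}\label{sec:prelim}

\subsection{Chiral quantizations}
Set $\kk_N=\C[\hbar]/(\hbar^N)$.

\begin{definition}[cf.~\cite{AKuM,BN}]\label{def:chiral}
A \emph{chiral quantization} of a Poisson variety $X$ is a sequence of sheaves
$\V_N$ of vertex algebras, flat over $\kk_N$, with isomorphisms
$\V_{N+1}/\hbar^N\simeq\V_N$, such that for every affine open $U$ we have
$\V_1(U)=\J\C[U]$ and
\[
\tilde f_{(n)}\tilde g\equiv\hbar\,\delta_{n,0}\{f,g\}\pmod{\hbar^2},
\qquad n\geq0,
\]
for all lifts $\tilde f,\tilde g$ of $f,g\in\C[U]$.
\end{definition}

From now on we fix $N$ and write $\kk=\kk_N$. Every construction below is
compatible with lowering $N$. Flat $\kk$-modules are free, and a map of free
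$\kk$-modules is bijective if it is so modulo $\hbar$.

\subsection{Yangians}\label{ss:yangian}
Let $\g$ be a reductive Lie algebra and let $\Omega\in(S^2\g)^\g$ be
non-degenerate. We call \emph{Yangian} for $(\g,\Omega)$ a triple $(Y,D,R)$ as
follows.
\begin{itemize}
\item[(Y1)] $Y=\bigoplus_{d\geq0}Y_d$ is a graded Hopf algebra, free over
$\C[\hbar]$, with $Y/\hbar Y=U(\g[t])$. Here $\deg\hbar=\deg t=1$, so that
$Y_0=U(\g)$.
\item[(Y2)] $D$ is a $\C[\hbar]$-linear derivation and coderivation of degree $-1$
lifting $d/dt$. We put $\tau_z=e^{zD}$, $\Delta_z=(\tau_z\otimes1)\Delta$ and
$\Delta_z^\op=(\tau_z\otimes1)\Delta^\op$.
\item[(Y3)] $R(z)=1+\sum_{k\geq1}R_kz^{-k}$ with $R_k\in\hbar(Y\otimes Y)_{k-1}$
and $R_1=\hbar\Omega$, and
\begin{gather}
R(z)\Delta_z(y)=\Delta_z^\op(y)R(z),\label{eq:inter}\\
(\Delta\otimes1)R=R_{13}R_{23},\qquad(1\otimes\Delta)R=R_{13}R_{12},
\label{eq:cable}\\
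R_{21}(-z)R(z)=1,\qquad(\tau_a\otimes\tau_b)R(z)=R(z+a-b).\label{eq:unit}
\end{gather}
\end{itemize}
As usual, these identities imply
$(\varepsilon\otimes1)R=(1\otimes\varepsilon)R=1$, $(S\otimes S)R=R$ and
\begin{equation}\label{eq:YBE}
R_{12}(z-w)R_{13}(z)R_{23}(w)=R_{23}(w)R_{13}(z)R_{12}(z-w).
\end{equation}
A tensor product of Yangians is a Yangian. So is
$\overline Y=(Y^{\rm cop},D,R^{-1})$, for $(\g,-\Omega)$.

For simple $\g$, Drinfeld's Yangian satisfies (Y1)--(Y3). See \cite{Dr},
\cite[Theorem~1.1 and \S7]{GTW}, and \cite[\S3 and Appendix~A]{We} for the graded
form over $\C[\hbar]$. Moreover, $S^2=\tau_{\kappa\hbar}$ for a constant
$\kappa\neq0$ \cite[\S12.1]{CP}. For abelian $\g$, we take $Y=U(\g[t])[\hbar]$ and
\[
R(z)=\exp\Big(\varphi\Big(\frac{\hbar}{z+t_1-t_2}\Big)\Omega\Big),
\]
where $\varphi(x)=x+O(x^3)$ is an odd series and the exponent is expanded in
$(\g[t]\otimes\g[t])[\hbar][\![z^{-1}]\!]$. For a connected reductive group $G$,
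we fix the tensor product of the Yangians of the simple ideals and of the centre
of $\g$. The adjoint action of $\g$ on it integrates to $G$.

The series $\varphi$ is arbitrary, except for $\GL_n$ with the trace form, where
we normalise it as follows. Let $\rho$ be the graded vector representation of the
Yangian of $\mathfrak{sl}_n$ on $\C[\hbar]^n$, and let $\mathsf P$ be the flip of
$\C^n\otimes\C^n$. Then $R(z)$ acts as $f(\hbar/z)(1+\hbar\mathsf P/z)$ with
$f(x)=1-x/n+\cdots$ \cite{Dr}, \cite[\S12.5]{CP}. Unitarity gives
$f(x)f(-x)(1-x^2)=1$, so the equation $f(x)e^{\varphi(x)/n}=(1-x^2)^{-1/2}$
defines an admissible $\varphi$. Extend $\rho$ by
$\rho(\mathrm{Id}\,t^r)=\delta_{r,0}$ and put $\rho_u=\rho\tau_u$. Then
\begin{equation}\label{eq:yang}
(\rho_u\otimes\rho_v)R(z)=\mathsf R(z+u-v),\qquad
\mathsf R(z)=(1-\hbar^2/z^2)^{-1/2}(1+\hbar\mathsf P/z).
\end{equation}
What matters is that the scalar factor does not depend on $n$.

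Let $P\subset G$ be the standard parabolic subgroup defined by a dominant
cocharacter, and let $Y=\bigoplus_jY[j]$ be the weight decomposition for this
cocharacter. By the PBW theorem \cite{Le}, we have
$Y=Y^-\otimes Y^0\otimes Y^+$ in terms of Drinfeld's generators. The subalgebra
$Y(\p)=Y^-[0]\,Y^0\,Y^+$ reduces to $U(\p[t])$ modulo $\hbar$. A product
$y^-y^0y^+$ of non-negative weight either lies in $Y(\p)$ or has $y^+$ of positive
weight. Hence, for any $Y$-module $M$,
\begin{equation}\label{eq:par}
M^{Y(\p)}=\{a\in M\mid ya=\varepsilon(y)a\ \text{ for all }y\in Y[j],\ j\geq0\}.
\end{equation}
We allow $P=G$, in which case $Y(\p)=Y$.

\subsection{Ciliated graphs}\label{ss:graphs}
Let $\Gamma$ be a finite oriented graph, with a total order on the half-edges at
each vertex. Each vertex $v$ carries a triple $(G_v,\Omega_v,P_v)$ as above. An
edge $e\colon u\to v$ has a tail half-edge $t(e)$ and a head half-edge $h(e)$, and
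it is of one of two types.
\begin{itemize}
\item \emph{Group edge}: $(G_u,\Omega_u)=(G_v,\Omega_v)$ and $Z_e=G_u$.
\item \emph{Matrix edge}: $G_u=\GL_n$ and $G_v=\GL_m$ with the trace forms, and
$Z_e=\Mat_{n\times m}$.
\end{itemize}
The tail acts on $Z_e$ by $x\mapsto gx$, and the head by $x\mapsto xg^{-1}$. Put
$Z=\prod_eZ_e$, $\GG=\prod_vG_v$ and $\PP=\prod_vP_v$. For half-edges $h,h'$ at
$v$, let $\Omega^{h,h'}(f,g)$ be the function obtained by letting the first leg of
$\Omega_v$ act on $f$ through $h$ and the second on $g$ through $h'$, and
multiplying. For both types of edges, we have
\begin{equation}\label{eq:coiso}
\Omega^{t(e),t(e)}=\Omega^{h(e),h(e)}.
\end{equation}
The bivector
\begin{equation}\label{eq:pi}
\pi=\frac12\sum_v\ \sum_{h,h'\text{ at }v}\sgn(h-h')\,\Omega^{h,h'}
\end{equation}
is the quasi-Poisson structure obtained by fusion from the zero bivectors on the
$Z_e$. It restricts to a Poisson bracket on $\PP$-invariant functions
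\cite{AKM,LS1}.

Let $C$ be the group of central elements of $\GG$ that act trivially on $Z$. A
\emph{free quotient} is a variety $X$ together with a $\PP$-stable open subset
$Z^\circ\subset Z$ and a principal $\PP/C$-bundle $Z^\circ\to X$. It is a smooth
Poisson variety.

\section{Vertex algebras with Yangian symmetry}\label{sec:YVA}

\subsection{Definition}
Let $Y$ be a Yangian. A \emph{smooth module} is a $\kk$-module with an action of
$Y$ and an operator $\del$ such that $[y,\del]=D(y)$, and such that every vector
is killed by $Y_d$ for $d\gg0$. Thus $ye^{z\del}=e^{z\del}\tau_z(y)$. On a tensor
product of two smooth modules, $R(z)$ sends each vector to a polynomial in
$z^{-1}$. We denote the flip by $\sigma$.

\begin{definition}\label{def:YVA}
A \emph{$Y$-vertex algebra} is a smooth module $V$ with an invariant vector $1$
and a linear map $\mu_z\colon V\otimes V\to V(\!(z)\!)$ satisfying:
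\begin{itemize}
\item[(V1)] $\mu_z(1\otimes a)=a$ and $\mu_z(a\otimes1)=e^{z\del}a$.
\item[(V2)] $\mu_z(\del\otimes1)=\frac{d}{dz}\mu_z$ and
$\del\mu_z=\mu_z(\del\otimes1+1\otimes\del)$.
\item[(V3)] $y\mu_z=\mu_z\Delta_z(y)$ for $y\in Y$.
\item[(V4)] There is a linear map
$\mu_{z,w}\colon V^{\otimes3}\to V[\![z,w]\!][z^{-1},w^{-1},(z-w)^{-1}]$ whose
expansions in $V(\!(z)\!)(\!(w)\!)$ and $V(\!(w)\!)(\!(z-w)\!)$ are
$\mu_z(1\otimes\mu_w)$ and $\mu_w(\mu_{z-w}\otimes1)$.
\item[(V5)] $\mu_z=e^{z\del}\mu_{-z}\,\sigma R(z)$.
\end{itemize}
\end{definition}

\subsection{Fusion}
Suppose that $V$ carries several commuting actions of $Y$. We write $R^{i,j}(z)$
for the operator on $V\otimes V$ in which the first leg of $R(z)$ acts on the
first factor through the action $i$, and the second leg acts on the second factor
through the action $j$.

\begin{lemma}\label{lem:fusion}
Let $Y$ and $Y'$ be Yangians.
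\begin{enumerate}
\item A $(\overline Y\otimes Y')$-vertex algebra is a $(Y\otimes Y')$-vertex
algebra for the product $\mu'_z=\mu_zR(z)$.
\item A $(Y\otimes Y\otimes Y')$-vertex algebra is a $(Y\otimes Y')$-vertex algebra
for the product $\mu'_z=\mu_zR^{2,1}(z)$, where $Y$ acts through $\Delta$. This
operation, called \emph{fusion}, is associative.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\mu'_z=\mu_zF(z)$ in both cases. Since $F$ commutes with $Y'\otimes Y'$, we
drop $Y'$ from the notation. The counit identities give (V1). By \eqref{eq:unit},
we have $[F,\del\otimes1]=dF/dz=-[F,1\otimes\del]$, which gives (V2).

(1) Axiom (V3) follows from \eqref{eq:inter}. By (V3) for $\mu$ and
\eqref{eq:cable},
\begin{align*}
\mu'_z(1\otimes\mu'_w)&=\mu_z(1\otimes\mu_w)\,R_{12}(z-w)R_{13}(z)R_{23}(w),\\
\mu'_w(\mu'_{z-w}\otimes1)&=\mu_w(\mu_{z-w}\otimes1)\,R_{23}(w)R_{13}(z)R_{12}(z-w).
\end{align*}
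On a given vector, the two products of $R$-matrices are expansions of the same
polynomial in $z^{-1},w^{-1},(z-w)^{-1}$, by \eqref{eq:YBE}. This proves (V4).
Finally, (V5) for $\mu$ reads $\mu'_z=e^{z\del}\mu_{-z}\sigma$, and unitarity gives
$\mu_{-z}\sigma=\mu'_{-z}R(-z)^{-1}\sigma=\mu'_{-z}\sigma R(z)$.

(2) Write $y_1\otimes y_2\otimes y_3\otimes y_4$ for the iterated coproduct of
$y$. Moving $y$ past $\mu_z$ makes $(\tau_zy_1,\tau_zy_3)$ act on the first
argument and $(y_2,y_4)$ on the second. By \eqref{eq:inter}, moving it past $F$
exchanges $y_2$ and $y_3$. This proves (V3). Next,
\begin{align*}
\mu'_z(1\otimes\mu'_w)&=\mu_z(1\otimes\mu_w)\,F_{13}(z)F_{12}(z-w)F_{23}(w),\\
\mu'_w(\mu'_{z-w}\otimes1)&=\mu_w(\mu_{z-w}\otimes1)\,F_{13}(z)F_{23}(w)F_{12}(z-w).
\end{align*}
The operators $F_{12}$ and $F_{23}$ use different actions on the middle factor, so
they commute. This proves (V4). Unitarity gives
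$F(-z)^{-1}\sigma=\sigma R^{1,2}(z)$. Therefore
\[
\mu'_z=e^{z\del}\mu_{-z}\,\sigma R^{1,1}R^{2,2}R^{2,1}
=e^{z\del}\mu'_{-z}\,\sigma R^{1,2}R^{1,1}R^{2,2}R^{2,1}.
\]
The last product is $(\Delta\otimes\Delta)R(z)$, whence (V5).

The two ways of fusing three actions multiply $\mu_z$ by $R^{2,1}R^{3,2}R^{3,1}$
and by $R^{3,2}R^{2,1}R^{3,1}$. These agree because $R^{2,1}$ and $R^{3,2}$ commute.
\end{proof}

\subsection{Invariants}

\begin{lemma}\label{lem:inv}
If $V$ is a $Y$-vertex algebra, then $V^{Y(\p)}$ is a vertex algebra over $\kk$.
\end{lemma}

\begin{proof}
We use \eqref{eq:par}. The invariants are stable under $\del$, since $D$ preserves
weights and $\varepsilon D=0$. Let $a,b$ be invariant. If a tensor $y'\otimes y''$
of weight vectors has non-negative total weight, then either one factor has
positive weight or both have weight zero. So it acts on $a\otimes b$ by
$\varepsilon(y')\varepsilon(y'')$.

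Applied to $\Delta_z(y)$, this shows that the coefficients of $\mu_z(a\otimes b)$
are invariant. Applied to $R(z)$, which has weight zero by \eqref{eq:inter}, it
gives $R(z)(a\otimes b)=a\otimes b$. Thus (V5) becomes the usual skewsymmetry.

It remains to check locality. By skewsymmetry and (V2),
\[
\mu_z(\mu_{-u}(b\otimes a)\otimes c)=\mu_z(e^{-u\del}\mu_u(a\otimes b)\otimes c)
=\mu_{z-u}(\mu_u(a\otimes b)\otimes c).
\]
With $u=z-w$, this says that
$\mu_{w,z}(b\otimes a\otimes c)=\mu_{z,w}(a\otimes b\otimes c)$. By (V4), the order
of the pole of this element along $z=w$ is at most that of $\mu_u(a\otimes b)$ at
$u=0$. This bound does not depend on $c$, so the fields of $a$ and $b$ are
mutually local.
\end{proof}

\section{Quantum jet algebras}\label{sec:edges}

\subsection{Definition}
Let $H$ be a Yangian for a Lie algebra $\mathfrak h$ that acts by derivations on
$\C[Z]$, where $Z$ is an affine variety. Then $\mathfrak h[t]$ acts on $\J\C[Z]$,
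see \cite[\S5]{BFM}.

\begin{definition}
A \emph{quantum jet algebra} of $Z$ is an associative algebra $\mathcal A$, free
over $\kk$, such that:
\begin{itemize}
\item[(Q1)] $\mathcal A$ is a smooth $H$-module algebra, $\del$ is a derivation,
and $\mathcal A/\hbar\mathcal A=\J\C[Z]$ compatibly with these structures.
\item[(Q2)] The map $m_z(a\otimes b)=a(z)b$, where $a(z)=e^{z\del}a$, satisfies (V5).
\end{itemize}
\end{definition}

Axioms (V1)--(V4) for $m_z$ follow from (Q1), with
$\mu_{z,w}(a\otimes b\otimes c)=a(z)b(w)c$. So a quantum jet algebra is an
$H$-vertex algebra. A tensor product of quantum jet algebras is again one, for the
tensor product of the Yangians.

\begin{lemma}\label{lem:gen}
Assume \textup{(Q1)}. It suffices to check \textup{(Q2)} on a set of elements whose
images generate $\mathcal A/\hbar\mathcal A$ up to localisation.
\end{lemma}

\begin{proof}
Write $R(z)=R'\otimes R''$ and put $\delta(a,b)=a(z)b-(R''b)\,(R'a)(z)$, so that
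(Q2) means $\delta=0$. By \eqref{eq:cable},
\begin{align*}
\delta(a_1a_2,b)&=a_1(z)\,\delta(a_2,b)+\delta(a_1,R''b)\,(R'a_2)(z),\\
\delta(a,b_1b_2)&=\delta(a,b_1)\,b_2+(R''b_1)\,\delta(R'a,b_2).
\end{align*}
We have $\delta\equiv0$ and $R\equiv1$ modulo $\hbar$. If $\delta\equiv0$ modulo
$\hbar^j$, then its coefficient of $\hbar^j$ is a derivation of
$\mathcal A/\hbar\mathcal A$ in each argument (along $e^{z\del}$ in the first). It
vanishes on generators, hence identically. We conclude by induction on $j$.
\end{proof}

\subsection{The algebra of an edge}

\begin{proposition}\label{prop:edge}
Let $e\colon u\to v$ be an edge. Then $Z_e$ has a quantum jet algebra
$\mathcal A_e$ for $\overline Y_u\otimes Y_v$, on which $\g_u\oplus\g_v$ integrates
to a rational action of $G_u\times G_v$. If $x$ is a central element of
$\g_u\oplus\g_v$ that acts trivially on $Z_e$, then all the $xt^r$ act by zero on
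$\mathcal A_e$.
\end{proposition}

\begin{proof}
\emph{Group edges.} On $\C[\hbar]$-linear maps $Y\to\kk$, define
\begin{gather*}
(ab)(x)=(a\otimes b)(\Delta x),\qquad(\del a)(x)=a(Dx),\\
(y\ta a)(x)=a(S(y)x),\qquad(y\he a)(x)=a(xy).
\end{gather*}
We get a module algebra over $\overline Y\otimes Y$, where $\ta$ is the tail action
and $\he$ is the head action. The operator $\del$ is a derivation, and
$[y,\del]=D(y)$ for both actions. Let $\mathcal A_e$ consist of the maps that
vanish on $Y_d$ for $d\gg0$ and lie in a rational $G$-module for $\ta$. This
subalgebra is stable under $\del$ and $\he$. It is stable under $\ta$ because the
adjoint action of $G$ on $Y$ is rational. It is smooth by construction.

Choose a graded $G$-stable subspace $W\subset Y$ that lifts $U(t\g[t])$
isomorphically. Then $Y=\C[\hbar]\otimes U(\g)\otimes W$, so that
\[
\mathcal A_e=\kk\otimes\C[G]\otimes W^\vee,
\]
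where $W^\vee$ is the graded dual. Hence $\mathcal A_e$ is free, the action $\he$
of $\g$ is rational too, and the reduction modulo $\hbar$ is $\J\C[G]$.

We have $m_z(a\otimes b)(x)=(a\otimes b)(\Delta_zx)$ and
$e^{z\del}m_{-z}\sigma(a\otimes b)(x)=(a\otimes b)(\Delta_z^\op x)$. Since
$\Delta_zx=R^{-1}\Delta^\op_z(x)R$ and $(S\otimes S)R=R$, we obtain
\[
m_z=e^{z\del}m_{-z}\,\sigma\,(R^{\ta,\ta})^{-1}R^{\he,\he},
\]
which is (Q2). For $x$ in the centre of $\g$, the element $xt^r$ is central and
primitive in $Y$, so its two actions are opposite. This gives the last claim.

\emph{Matrix edges.} Let $\mathcal A_e$ be generated by the coefficients of an
$n\times m$ matrix $T(u)=\sum_{r\geq0}T^{(r)}u^r$, subject to the relation of
Faddeev--Reshetikhin--Takhtajan type
\begin{equation}\label{eq:RTT}
(u-v+\hbar\mathsf P)\,T_1(u)T_2(v)-T_2(v)T_1(u)\,(u-v+\hbar\mathsf P)=0.
\end{equation}
(In the rest of this proof, $u$ and $v$ are formal variables.) Modulo $\hbar$, this
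says that the generators commute, so
$\mathcal A_e/\hbar\mathcal A_e=\J\C[\Mat_{n\times m}]$.

Take $l\geq n,m$. In the algebra of a group edge for $\GL_l$, the matrix
$x\mapsto\rho_u(x)$ satisfies \eqref{eq:RTT}, by \eqref{eq:inter} and
\eqref{eq:yang}. So does its upper left $n\times m$ corner. We thus have a map from
$\mathcal A_e$ to a free $\kk$-module that is injective modulo $\hbar$. Lifts of a
basis of $\mathcal A_e/\hbar\mathcal A_e$ span $\mathcal A_e$, and their images are
independent. Hence $\mathcal A_e$ is free.

On the free algebra, define $\del$ and the two module algebra structures by
\[
\del T(u)=T'(u),\qquad y\ta T(u)=\rho_u(Sy)T(u),\qquad y\he T(u)=T(u)\rho_u(y).
\]
By \eqref{eq:inter}, the operator $y\ta$ multiplies the left-hand side of
\eqref{eq:RTT} on the left by $(\rho_u\otimes\rho_v)\Delta^\op(Sy)$, and $y\he$
multiplies it on the right by $(\rho_u\otimes\rho_v)\Delta(y)$. The derivation
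$\del$ acts on it as $\del_u+\del_v$. So these structures descend to $\mathcal A_e$.
They are smooth because $\rho$ is graded, and $[y,\del]=D(y)$ holds on generators.

On $T(u)\otimes T(v)$, axiom (Q2) reads
\[
T_1(z+u)T_2(v)=\mathsf R(z+u-v)^{-1}\,T_2(v)T_1(z+u)\,\mathsf R(z+u-v).
\]
This follows from \eqref{eq:RTT}, as the scalar factors for $n$ and $m$ cancel.
Lemma~\ref{lem:gen} gives (Q2) in general. The group action is rational on
generators. Finally, the primitive element $\mathrm{Id}\,t^r$ acts on $T(u)$ by
$-u^r$ at the tail and by $u^r$ at the head.
\end{proof}

\subsection{Localisation}
Let $\mathcal A$ be a quantum jet algebra of $Z$ and let $f\in\C[Z]$. Inner
derivations of $\mathcal A$ are nilpotent, so the lifts of the powers of $f$ form
an Ore set. The localisation $\mathcal A_f$ is free over $\kk$, with reduction
$\J\C[Z_f]$. These algebras form a sheaf on $Z$, since their graded pieces for the
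$\hbar$-adic filtration do (cf.~\cite[\S2]{Ka}).

\begin{lemma}\label{lem:loc}
The structures of $\mathcal A$ extend uniquely to $\mathcal A_f$, and they make it
a quantum jet algebra of $Z_f$.
\end{lemma}

\begin{proof}
The derivation $\del$ extends uniquely. Let $B$ be the convolution algebra of the
maps $H\to\mathcal A_f$ that vanish in high degree. The action is an algebra
morphism $\mathcal A\to B$, $a\mapsto(y\mapsto ya)$. Modulo $\hbar$, the image of a
lift of $f^n$ has the inverse $y\mapsto yf^{-n}$. Reduction modulo $\hbar$ is
surjective with nilpotent kernel, so this image is invertible in $B$. Hence the
morphism extends uniquely to $\mathcal A_f$.

Each of the identities $1a=a$, $y(y'a)=(yy')a$ and
$ye^{z\del}a=e^{z\del}\tau_z(y)a$ is an equality between two algebra morphisms from
$\mathcal A_f$ to a convolution algebra. These agree on $\mathcal A$, hence on
$\mathcal A_f$. This proves (Q1), and Lemma~\ref{lem:gen} gives (Q2).
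\end{proof}

\section{Main result}\label{sec:main}

\subsection{Statement}
Let $\Gamma$ be as in \S\ref{ss:graphs}. Put $\mathcal A=\bigotimes_e\mathcal A_e$
and $Y=\bigotimes_vY_v$, and let $\p$ be the Lie algebra of $\PP$. Each
$\mathcal A_f$ has one action for each half-edge. We apply
Lemma~\ref{lem:fusion}(1) to all tails, and then we fuse the half-edges
$1<\dots<r$ at each vertex $v$. We obtain a sheaf of $Y$-vertex algebras on $Z$,
with product
\begin{equation}\label{eq:product}
\mu_z=m_z\prod_eR^{t(e),t(e)}(z)\prod_vF_v(z),\qquad
F_v=(R^{2,1})(R^{3,2}R^{3,1})\cdots(R^{r,r-1}\cdots R^{r,1}).
\end{equation}

Let $X$ be a free quotient and let $U\subset X$ be an affine open subset. Its
preimage $Z_U$ is affine, so $Z\setminus Z_U$ is a divisor. As $Z$ is smooth with
finite Picard group, we have $Z_U=Z_f$ for some $f\in\C[Z]$. We set
\[
\V_\Gamma(U)=(\mathcal A_f)^{Y(\p)}.
\]
By Lemma~\ref{lem:inv}, this defines a sheaf of vertex algebras on $X$.

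\begin{theorem}\label{thm:main}
The sheaves $\V_\Gamma$, for $N\geq1$, form a chiral quantization of $(X,\pi)$.
\end{theorem}

\subsection{Flatness}

\begin{lemma}\label{lem:flat}
The $\kk$-module $\V_\Gamma(U)$ is free, and its reduction modulo $\hbar$ is
$\J\C[U]$.
\end{lemma}

\begin{proof}
Put $M=\mathcal A_f$, $\overline M=M/\hbar M=\J\C[Z_U]$ and $K=\PP/C$.

The function $f$ is a unit on the $\PP$-variety $Z_U$, so it is semi-invariant by
Rosenlicht's lemma. Since $\GG$ is reductive, $f$ has a semi-invariant lift to
$\mathcal A$. Hence $M$ is a rational $\PP$-module. The diagonalisable group $C$ acts
trivially on $\overline M$, and therefore on $M$. The currents of its Lie algebra
act by zero, by Proposition~\ref{prop:edge}.

The bundle $Z_U\to U$ is trivial on an \'etale cover, and jets commute with
\'etale base change. So $\J Z_U\to\J U$ is a $\J K$-torsor of affine schemes.
Faithfully flat descent gives
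\begin{equation}\label{eq:descent}
\overline M{}^{\J K}=\J\C[U],\qquad H^1(\J K,\overline M)=0.
\end{equation}

We claim that every invariant of $\overline M$ lifts to an invariant of $M$.
Suppose that $a\in M$ is $Y(\p)$-invariant modulo $\hbar^j$, with $1\leq j<N$. In the
direct sum of $M$ and the trivial module $\kk$, consider the submodule
$L=\kk\,(a,1)+\hbar^jM$. We have an exact sequence of $\p[t]$-modules
\[
0\longrightarrow\overline M\xrightarrow{\ \hbar^j\ }L/\hbar L\longrightarrow\C
\longrightarrow0.
\]
The middle term is rational for $K$, it is killed by the currents of
$\operatorname{Lie}C$, and each of its vectors is killed by the components of high
degree of $U(\p[t])$. It is therefore a rational $\J K$-module, and the sequence
splits by \eqref{eq:descent}. A splitting provides $b\in M$ such that $a+\hbar^jb$
is invariant modulo $\hbar^{j+1}$. The claim follows by induction.

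Now take invariant lifts of a basis of $\J\C[U]$. They are independent over $\kk$
because $M$ is free. They span $M^{Y(\p)}$ because the leading coefficient in
$\hbar$ of an invariant is an invariant of $\overline M$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
By Lemma~\ref{lem:flat}, the sheaves are flat, they have the required reduction, and
they are compatible when $N$ varies. It remains to compute the bracket.

Let $\tilde g_1,\tilde g_2\in\mathcal A_f$ lift $g_1,g_2\in\C[Z_f]$. For $k\geq2$,
the element $R_k/\hbar$ has positive degree, so its reduction kills
$g_1\otimes g_2$. Since $m_z$ has no pole, \eqref{eq:product} shows that the polar
part of $\mu_z(\tilde g_1\otimes\tilde g_2)$ is $\hbar z^{-1}\beta(g_1,g_2)$ modulo
$\hbar^2$, where
\[
\beta=\sum_e\Omega^{t(e),t(e)}+\sum_v\sum_{h>h'}\Omega^{h,h'}
=\pi+\frac12\sum_v\sum_{h,h'}\Omega^{h,h'}.
\]
The second equality uses \eqref{eq:coiso}. For a fixed $v$, the last sum is the
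action of $\Omega_v$ through the total action of $\g_v$. It vanishes on
$\PP$-invariant functions because $\Omega_v\in\p_v\otimes\g_v+\g_v\otimes\p_v$.
Hence $\beta=\pi$ on $\C[U]$. \qed

\section{Examples}\label{sec:ex}

The first three examples prove the three parts of Theorem~\ref{thm:A}.

\subsection{Character varieties}\label{ss:char}
Let $\Gamma\subset\Sigma$ be a spine, that is, a graph of which $\Sigma$ is a
thickening. Order the half-edges clockwise at each vertex, starting anywhere. Take
group edges and $G_v=P_v=G$. Then $Z/\!\!/\GG$ is the character variety, and $\pi$
induces the Goldman bracket \cite{FR,AKM}. Good representations have closed orbits
\cite{Si} and stabiliser $C$. So $X_G(\Sigma)$ is a free quotient, by Luna's slice
theorem.

\subsection{Local systems with flags}
Join each marked point of $\del\Sigma$ to $\Gamma$ by a group edge, the new edges
being disjoint. Give each new univalent vertex $v$ a parabolic subgroup $P_v$. The
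$\PP$-orbits in $Z$ are the isomorphism classes of local systems with a flag of
type $P_v$ at each marked point, and $\pi$ is the Poisson structure of \cite{LS1}.
Theorem~\ref{thm:main} applies to any free quotient. For Borel subgroups, when every
boundary circle is marked, these objects are the framed local systems of Fock and
Goncharov \cite{FG}.

\subsection{Double quivers}
We use the notation $\{a_{ij},b_{kl}\}=\dgal{a,b}'_{kj}\dgal{a,b}''_{il}$ and write
paths from left to right. For one arrow $a\colon1\to2$, Van den Bergh's bracket is
given by $\dgal{a,a}=\dgal{a^*,a^*}=0$ and
\begin{equation}\label{eq:VdB}
\dgal{a,a^*}=e_2\otimes e_1+\tfrac12(a^*a\otimes e_1+e_2\otimes aa^*).
\end{equation}
The bracket of a general double quiver $\overline Q$ is obtained from it by fusion
\cite[\S\S6.5--6.7]{VdB}. Although \eqref{eq:VdB} has a constant term, it is a
reduction of a bracket of the form \eqref{eq:pi}, as we now show.

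Take vertices $1,2,0,1',2'$ of dimensions $n_1,n_2,n_1+n_2,n_1,n_2$, and matrix
edges $p_i\colon i\to0$ and $q_j\colon0\to j'$. Order the half-edges at $0$ by
$p_1<p_2<q_2<q_1$. Put $m_{ij}=p_iq_j$. A pair of half-edges at $0$ contributes
$\pm m_{kj}\otimes m_{il}$ to $\Omega^{h,h'}(m_{ij},m_{kl})$, with a plus sign
exactly when both are heads or both are tails. The two mixed terms cancel in
\eqref{eq:pi}, which leaves
\begin{equation}\label{eq:mm}
\dgal{m_{ij},m_{kl}}=\tfrac12\big(\sgn(i-k)-\sgn(j-l)\big)\,m_{kj}\otimes m_{il}.
\end{equation}
Consider the open set where $\binom{p_1}{p_2}$, $m_{11}$ and $m_{22}$ are
invertible. The groups at $0,1',2'$ bring these three matrices to the identity in a
unique way. So this open set is a trivial principal bundle over the affine space
with coordinates
\[
a=m_{12}m_{22}^{-1},\qquad a^*=-m_{21}m_{11}^{-1}.
\]
We have $da=(dm_{12}-a\,dm_{22})m_{22}^{-1}$ and
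$da^*=-(dm_{21}+a^*dm_{11})m_{11}^{-1}$. By the Leibniz rules, terms $L\,dx\,M$ and
$L'dy\,M'$ with $\dgal{x,y}=u\otimes v$ contribute $L'uM\otimes LvM'$. Thus, by
\eqref{eq:mm}, the pairs $(m_{12},m_{21})$, $(m_{12},m_{11})$, $(m_{22},m_{21})$
and $(m_{22},m_{11})$ contribute
\[
e_2\otimes e_1,\qquad\tfrac12a^*a\otimes e_1,\qquad\tfrac12e_2\otimes aa^*,\qquad0
\]
to $\dgal{a,a^*}$. Their sum is \eqref{eq:VdB}. The two non-zero contributions to
$\dgal{a,a}$ are $\pm\frac12a\otimes a$ and cancel. The same holds for $a^*$.

Now let $Q$ be connected, and let $\underline n$ be a dimension vector with positive
entries. Replace each arrow of $Q$ by the above graph, and take $P_v=G_v$ everywhere.
The quotient by the auxiliary groups is $\Rep(\overline Q,\underline n)$. The terms of
\eqref{eq:pi} at the vertices of $Q$ are the fusion terms, so we recover Van den
Bergh's bracket. For any stability parameter, the stable locus is a principal
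$\GL_{\underline n}/\C^\times$-bundle over its moduli space \cite{Ki}. This moduli
space is therefore a free quotient.

\subsection{The one-holed torus}\label{ss:torus}
Take $G=\GL_n$ or $\SL_n$, one vertex, and two loops with
$h(B)<h(A)<t(B)<t(A)$. Denote also by $A$ and $B$ the matrices $x\mapsto\rho(x)$ in
the two edge algebras. In Sweedler's notation,
\[
y\tr A=\tr\big(\rho(Sy_2)A\rho(y_1)\big),\qquad
y\tr AB=\tr\big(\rho(Sy_4)A\rho(y_2Sy_3)B\rho(y_1)\big).
\]
By cyclicity of the trace, $\tr A$, $\tr B$ and $\tr AB$ are invariant. On
$\tr A\otimes\tr B$, the factor $F_v$ reduces to $R^{2,1}R^{4,3}R^{4,1}$, and
$R^{4,3}R^{4,1}$ acts trivially because $\tr B$ is invariant. For $\GL_n$, formula
\eqref{eq:yang} then gives \eqref{eq:torus}.

For $\SL_2$, these three traces are coordinates $x_1,x_2,x_3$ on the character
variety $\C^3$. We claim that the vertex algebra $\mathcal A^Y$ is free over $\kk$
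with reduction $\J\C[x_1,x_2,x_3]$. All elements of this ring lift to invariants, by
taking derivatives and normally ordered products. As at the end of
Lemma~\ref{lem:flat}, it remains to see that there are no other classical
invariants.

By \eqref{eq:descent}, a classical invariant is a polynomial in the derivatives of
the $x_i$, whose coefficients are regular away from the irreducible surface
$x_1^2+x_2^2+x_3^2-x_1x_2x_3=4$ of reducible representations. The classical normal
form
\[
A=\begin{pmatrix}x_1&-1\\1&0\end{pmatrix},\qquad
B=\begin{pmatrix}0&\zeta\\-\zeta^{-1}&x_2\end{pmatrix},\qquad x_3=\zeta+\zeta^{-1},
\]
is a section of $Z\to\C^3$ over an \'etale cover of $\{x_3\neq\pm2\}$. Pulling back
along its jets shows that the coefficients have no pole on that surface. This proves
the claim.

\section{Dependence on the graph}\label{sec:framing}

In this section, $G$ is simple and $\chi(\Sigma)<0$ (otherwise $X_G(\Sigma)$ is
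empty). Spines are as in \S\ref{ss:char} and have no univalent vertex.

\subsection{Shifts and framings}
Choose $s_h\in\C$ for each half-edge $h$, and twist its action by
$\tau_{s_h\hbar}$. This is a graded Hopf automorphism that commutes with $D$, fixes
$R$ and is the identity modulo $\hbar$. So $\mathcal A$ remains a quantum jet
algebra, and Section~\ref{sec:main} yields a chiral quantization $\V_{\Gamma,s}$ of
$X_G(\Sigma)$.

Represent a non-trivial free homotopy class $\gamma$ by its cyclically reduced edge
path. Let $n_+$ and $n_-$ be the numbers of edges that it traverses forwards and
backwards. Recall that $S^2=\tau_{\kappa\hbar}$, and put
\begin{equation}\label{eq:xi}
\xi_{\Gamma,s}(\gamma)=\sum_{h\to h'}\Big(\frac{\sgn(h'-h)}2
+\frac{s_h-s_{h'}}\kappa\Big)-\frac{n_+-n_-}2 .
\end{equation}
The sum runs over the passages of $\gamma$ through a vertex, entering by $h$ and
leaving by $h'$.

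Draw the half-edges at each vertex tangent to a common direction. The sum of the
terms $\frac12\sgn(h'-h)$ is then the winding number of $\gamma$ relative to a line
field tangent to $\Gamma$. The other terms define a class in $H^1(\Sigma,\C)$, and
every class occurs for some $s$. The functions $\xi_{\Gamma,s}$ therefore form an
affine space over $H^1(\Sigma,\C)$, which contains the winding number functions of all
framings of $\Sigma$. We call them \emph{complexified framings}.

\begin{theorem}\label{thm:framing}
If $\xi_{\Gamma,s}=\xi_{\Gamma',s'}$, then there is an isomorphism
$\V_{\Gamma,s}\simeq\V_{\Gamma',s'}$ that is the identity modulo $\hbar$. In
particular, every mapping class that preserves $\xi_{\Gamma,s}$ lifts to an
automorphism of $\V_{\Gamma,s}$.
\end{theorem}

\subsection{Proof of Theorem \ref{thm:framing}}
We describe four moves that preserve both the quantization and $\xi$.

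\smallskip\noindent\emph{Shift at a vertex.} Add $c$ to all the $s_h$ at $v$. By
\eqref{eq:unit}, the operator $F_v$ is unchanged. So are the invariants and $\xi$.

\smallskip\noindent\emph{Shift along an edge.} Add $c$ to $s_{t(e)}$ and $s_{h(e)}$.
The automorphism $e^{c\hbar\del}$ of $\mathcal A_e$ identifies the two quantum jet
algebras, and $\xi$ is unchanged.

\smallskip\noindent\emph{Rotation.} Move the first half-edge at $v$ to the last
place, and add $\kappa$ to its shift. Each term of \eqref{eq:xi} is unchanged. Write
$y^{[1]}$ for the original action of this half-edge, and $y^{[2]}$ for the fused action
of the others. Before the move, $a$ is invariant at $v$ if and only if
\[
y^{[2]}a=(Sy)^{[1]}a\quad\text{for all }y.
\]
After the move, the condition is $(S^2y)^{[1]}a=(Sy)^{[2]}a$, which is the same. On a
tensor product of two invariants, we get
\[
R^{2,1}=\big((S\otimes S^{-1})R\big)^{1,2}=\big((S^2\otimes1)R\big)^{1,2}.
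\]
The right-hand side is the fusion operator after the move. So the two vertex algebras
are equal.

\smallskip\noindent\emph{Contraction.} Let $e\colon v\to w$ with $v\neq w$. By the
previous moves, we may assume that $t(e)$ is last at $v$ and that
$s_{t(e)}=s_{h(e)}=0$. In $\Gamma/e$, the half-edge $h(e)$ is replaced by the ordered
list of the other half-edges at $v$. We denote their fused action by $y^{[*]}$. The
function $\xi$ is unchanged, because the contribution of $e$ to \eqref{eq:xi} cancels
the sign term of the adjacent passage through $v$.

Evaluation at $1\in Y$ on the factor $\mathcal A_e$ is a morphism of differential
algebras $\ev$, from the algebra of $\Gamma$ to that of $\Gamma/e$. It lifts the
restriction to the locus where the holonomy of $e$ is $1$. It commutes with the
actions of the remaining half-edges, and
\[
\ev(y\ta a)=\ev(Sy\he a)
\]
for the two actions of $e$. As in Lemma~\ref{lem:loc}, these statements extend to the
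localisations. If $a$ is invariant at $v$, then
\begin{equation}\label{eq:ev}
\ev(y\he a)=\ev\big(y_1^{[*]}(y_2\ta y_3\he a)\big)
=y_1^{[*]}\ev\big(S(y_2)y_3\he a\big)=y^{[*]}\ev(a).
\end{equation}
We now evaluate \eqref{eq:product} on two invariants, applying $F_w$ first. This
operator preserves invariance at $v$ in both arguments. By \eqref{eq:ev}, $\ev$
turns it into the same operator with $h(e)$ replaced by $*$. The factors that involve
$t(e)$ combine into $R^{t(e),t(e)}R^{t(e),*}=(1\otimes\Delta)R$, which acts trivially
since the second argument is invariant at $v$. By associativity of fusion, what
remains is the product of $\Gamma/e$. Hence $\ev$ is a morphism of vertex algebras on
invariants. It is the identity of $\J\C[U]$ modulo $\hbar$, so it is an isomorphism.

\smallskip
These moves also reverse any edge. Indeed, subdivide the edge by a vertex with two
outgoing edges, and contract either of them. Up to isotopy, any two spines are related
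by contractions and their inverses, since trivalent spines are related by flips
\cite{Ha}. So we may assume that $\Gamma=\Gamma'$, with the same orientations and
orders.

Put $r=s-s'$. By \eqref{eq:xi}, the cochain $e\mapsto r_{h(e)}-r_{t(e)}$ vanishes on
closed paths, so it is a coboundary. Thus $r$ is a sum of shifts at vertices and along
edges, which proves the first claim. The second follows by taking for $(\Gamma',s')$
the image of $(\Gamma,s)$ under the mapping class. \qed

\section{Connections with Poisson vertex algebras and open problems}\label{sec:open}

\subsection{The Jacobi identity for quasi-Poisson jets}
Problem~4 of \cite{BFM} asks how the Jacobi identity is modified on the jets of a
quasi-Poisson algebra. We record the answer in the commutative setting. Suppose that
the Jacobiator of a bracket on $\C[Z]$ is
$\sum\phi^{ijk}x_i\otimes x_j\otimes x_k$, with $x_i\in\g$. Extend the bracket to a
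$\lambda$-bracket on $\J\C[Z]$ by sesquilinearity and the Leibniz rules. Put
$x_\lambda a=\sum_n\frac{\lambda^n}{n!}(xt^n)a$. Then
\begin{multline*}
\{a_\lambda\{b_\mu c\}\}-\{b_\mu\{a_\lambda c\}\}-\{\{a_\lambda b\}_{\lambda+\mu}c\}\\
=\sum\phi^{ijk}\,(x_{k,\lambda+\mu+\del}\,c)_\to
\big((x_{i,-\lambda-\del}\,a)(x_{j,-\mu-\del}\,b)\big).
\end{multline*}
Here the first $\del$ acts on what follows the arrow, and each of the other two acts
on the coefficients of its own factor. Indeed, both sides obey the same
sesquilinearity and Leibniz rules in each argument, and they agree on $\C[Z]$.

\subsection{Further questions}
Hamiltonian reduction of $\V_\Gamma$ would glue a disc to $\Sigma$. Since a closed
surface of genus at least two has no framing, we expect an obstruction.

\begin{problem}
For which graphs and shifts does $\V_{\Gamma,s}$ restrict to a symplectic leaf? Can
this always be achieved after adding fermions, as for additive quiver varieties?
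\end{problem}

\begin{problem}
Is the Zhu algebra of $\V_{\Gamma,s}$, suitably defined, a localisation of the moduli
algebra of \cite{AGS,BR}?
\end{problem}

\end{document}
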